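\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[letterpaper, margin=1.2in]{geometry}
\usepackage[colorlinks=true, citecolor=red, linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\argmin}{\mathop{\rm argmin}}
\newcommand{\iprod}[2]{\langle #1, #2 \rangle}

\title{A Short Proof of the Statistical and Computational Guarantees of Lloyd's Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lu and Zhou proved that Lloyd's algorithm, suitably initialized, clusters a sub-Gaussian mixture at the minimax error rate after $O(\log n)$ iterations. We give a short, self-contained proof of their theorem, both for $k$ components and for two symmetric components. Instead of bounding errors point by point, we look at the average of a group of mis-clustered points. This average is itself mis-clustered, so its noise is large, and only a small group can have a large average noise. The proof uses two elementary probability estimates and no bound on a random matrix. It also gives explicit constants and needs less separation. For $k$ clusters of equal size in $\mathbb{R}^d$ and unit noise level, the required squared distance between centers drops from order $k^2+k^3d/n$ to order $\log k+k^2d/n$.
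\end{abstract}

\section{Introduction}
Lloyd's algorithm \cite{lloyd} is the standard heuristic for $k$-means clustering. It alternately moves each center to the mean of its cluster and assigns each point to the nearest center. Lu and Zhou \cite{lz} explained its success on sub-Gaussian mixtures. Let $\Delta$ be the smallest distance between the true centers and $\sigma$ the noise level. They showed that if $\Delta/\sigma$ is large and each initial center is off by somewhat less than $\Delta/2$, then after $4\log n$ iterations the fraction of wrong labels is at most $\exp(-(1+o(1))\Delta^2/(8\sigma^2))$. They also showed that this exponent is optimal.

The difficulty is that the iterates depend on all of the noise. Existing proofs split the event that a given point is mis-clustered into several terms and bound each by a different concentration inequality. The purpose of this paper is to show that most of this work can be replaced by averaging.

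\subsection{Our contributions}
Here is an informal version of the result for clusters of equal size.

\begin{thm}
Suppose $\Delta^2/\sigma^2 \gg \log k+k^2d/n$ and $n\gg k$. Fix $c<1/2$, and start Lloyd's algorithm from any centers within $c\Delta$ of the true ones. With probability tending to one, the mis-clustering rate is at most $\exp(-(1+o(1))\Delta^2/(8\sigma^2))$ at every iteration $s\ge\log n$.
\end{thm}

The precise statements are Theorems \ref{thm:two} and \ref{thm:k}. They imply the main results of \cite{lz}, which are Theorems 3.1 and 3.2 there.

The proof rests on one observation. The points of cluster $g$ that receive label $h$ lie in a half-space, and so does their average. Their average noise is therefore large. A single inequality, valid for all subsets of the sample at once, says that a set with large average noise is small. We use this observation twice. The first use brings the centers from the edge of the basin of attraction to a small neighborhood of the truth in one step. The second shows that, apart from a fixed set of bad points, the error count then shrinks by a factor of four per step.

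This simplifies the analysis in three ways. First, the only probabilistic inputs are the subset inequality and a Chernoff bound for the chance that a point is bad. They replace the nine concentration lemmas used for the two theorems in \cite{lz}. We need no spectral norm, no covering argument, no concentration for sums of indicators, and no tail bound for the inner product of dependent noise vectors. Second, the iteration is handled by two short deterministic lemmas, so the final bound holds for all late iterations simultaneously. Third, the exponential rate for two symmetric components follows from the same lemmas by reflecting the sample.

\subsection{Related work on Lloyd's algorithm}
The closest argument to ours is that of Kumar and Kannan \cite[Section 5]{kk}, refined by Awasthi and Sheffet \cite{as}. We take the outline of our deterministic part from them. They compare the iterates with the sample means of the true clusters, set aside the points with a small margin, and bound the final error by $O(k^2)$ times the number of such points. They also use the average of a mis-clustered group to control the center update, as do Lu and Zhou \cite[Lemma A.6]{lz}. To \emph{count} mis-clustered points, however, all three papers sum a pointwise quadratic bound and invoke the spectral norm of the noise. The papers \cite{kk,as} do not obtain the sharp exponent. Our change is to do the counting with the average as well. The subset inequality that makes this possible is a weighted form of \cite[Lemma A.1]{lz}, and we prove it by the Gaussian integration device used in \cite{hkz}.

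The most streamlined later proof that we know for general $k$ is by Gao and Zhang \cite{gz}. It treats Gaussian noise, with an initialization condition stated in a weighted loss, and it controls three error terms and an ideal error under separate conditions. The form of our recursion, a contraction plus a random term that does not change with the iteration, appears there. Ndaoud \cite{nd} obtains a sharper dependence on $d$ for two components with a modified iteration, which removes the interaction of each point with itself. We leave the algorithm unchanged and discard this interaction in the analysis, where it has a favorable sign. Shen et al.\ \cite{shen} extend the theorem of \cite{lz} to perturbed samples under a separation of the same order as in \cite{lz}. For the EM algorithm on Gaussian mixtures, local convergence of the centers under separation of order $\sqrt{\log k}$ was proved in \cite{kc,sn}.

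\subsection{Organization and Notation}
Section \ref{sec:model} describes the model and the algorithm. Section \ref{sec:main} states the theorems and derives those of \cite{lz} from them. Section \ref{sec:diss} contains two remarks. The theorems are proved in Section \ref{sec:proof}, and the two probability estimates in the appendix.

We write $[n]=\{1,\dots,n\}$ and $\|\cdot\|$ for the Euclidean norm. Logarithms are natural. For a nonempty index set $S$, the averages of $y_i$ and $w_i$ over $S$ are $\bar y_S$ and $\bar w_S$. For any $S$, we put $W_S=\sum_{i\in S}w_i$.

\section{Model and Lloyd's algorithm}\label{sec:model}
\subsection{Mixture of sub-Gaussians}
Fix $k\ge2$, centers $\theta_1,\dots,\theta_k\in\mathbb{R}^d$ and labels $z_1,\dots,z_n\in[k]$. The data are
\begin{equation}\label{eq:model}
y_i=\theta_{z_i}+w_i,\qquad i\in[n],
\end{equation}
where the $w_i$ are independent and satisfy
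\begin{equation}\label{eq:subg}
\E e^{\iprod{a}{w_i}}\le e^{\sigma^2\|a\|^2/2}\qquad\text{for all } a\in\mathbb{R}^d.
\end{equation}
In the symmetric two-component model, the labels are $z_i\in\{-1,1\}$ and
\begin{equation}\label{eq:modeltwo}
y_i=z_i(\theta^*+w_i),\qquad i\in[n],
\end{equation}
with the same assumptions on $w_i$. This includes the Gaussian case $y_i\sim\mathcal{N}(z_i\theta^*,\sigma^2I_d)$.

\subsection{Lloyd's Algorithm}
Let $T_h^*=\{i:z_i=h\}$ and $T_h^{(s)}=\{i:\hat z_i^{(s)}=h\}$. The iteration is
\[
\hat\theta_h^{(s)}=\bar y_{T_h^{(s)}},\qquad \hat z_i^{(s+1)}\in\argmin_{h\in[k]}\|y_i-\hat\theta_h^{(s)}\|,
\]
with ties broken arbitrarily. It starts from labels $\hat z^{(0)}$ or from centers $\hat\theta^{(0)}$, which may depend on the data in any way. In model (\ref{eq:modeltwo}) the two centers are instead $\pm\hat\theta^{(s)}$, where $\hat\theta^{(s)}=\frac1n\sum_i\hat z_i^{(s)}y_i$.

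Put $S_{gh}^{(s)}=T_g^*\cap T_h^{(s)}$. Following \cite{lz}, the overall and cluster-wise mis-clustering rates are
\[
A_s=\frac1n\sum_{g\ne h}|S_{gh}^{(s)}|,\qquad
G_s=\max_{h}\max\left\{\frac{\sum_{g\ne h}|S_{gh}^{(s)}|}{|T_h^{(s)}|},\ \frac{\sum_{g\ne h}|S_{hg}^{(s)}|}{|T_h^*|}\right\}.
\]
If the algorithm starts from centers, we set $A_0=G_0=1$.

\section{Clustering sub-Gaussian mixtures}\label{sec:main}
\subsection{Two mixtures}
For model (\ref{eq:modeltwo}), let $r=\|\theta^*\|/(\sigma\sqrt{1+9d/n})$.

\begin{thm}\label{thm:two}
Let $n\ge3$ and $r\ge128$. Suppose that, with probability at least $1-\nu$,
\begin{equation}\label{eq:twoinit}
A_0\le\frac12-\frac5r\qquad\text{or}\qquad\|\hat\theta^{(0)}-\theta^*\|\le\Big(1-\frac4r\Big)\|\theta^*\|.
\end{equation}
Then, with probability at least $1-\nu-e^{-n/60}$,
\begin{equation}\label{eq:twoconst}
A_{s+1}\le\max\{A_s^2,\ 2/r^2\}\qquad\text{for all } s\ge0.
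\end{equation}
For every $t>0$, with probability at least $1-\nu-e^{-n/60}-e^{-t}$,
\begin{equation}\label{eq:tworate}
A_s\le\exp\left(-\Big(1-\frac{32}{r}\Big)\frac{\|\theta^*\|^2}{2\sigma^2}+t\right)\qquad\text{for all } s\ge3\log n.
\end{equation}
\end{thm}

Theorem 3.1 of \cite{lz} follows once $r\ge400$ and $n\ge1300$. Its condition on the center is the same as ours. Its condition on the labels, $A_0\le\frac12-(2.56+\sqrt{\log r})/r-n^{-1/2}$, implies ours. We have $e^{-n/60}<n^{-3}$, and (\ref{eq:twoconst}) implies its recursion
\[
A_{s+1}\le(A_s+8/r^2)A_s+2/r^2+\sqrt{4\log n/n}.
\]
The choice $t=\|\theta^*\|^2/(16\sigma^2)$ gives its rate $\exp(-\|\theta^*\|^2/(16\sigma^2))$ with the probability stated there. When $r\to\infty$, the choice $t=2\|\theta^*\|/\sigma$ gives the sharp rate $\exp(-(1+o(1))\|\theta^*\|^2/(2\sigma^2))$. For this last claim \cite{lz} refers to its $k$-component proof, and our failure probability is smaller than the one in that proof.

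\subsection{$k$ mixtures}
Let $D_{gh}=\|\theta_g-\theta_h\|$, and define
\[
\Delta=\min_{g\ne h}D_{gh},\qquad \lambda=\max_{g,h}\frac{D_{gh}}{\Delta},\qquad \alpha=\min_h\frac{|T_h^*|}{n},\qquad \Lambda_s=\max_h\frac{\|\hat\theta_h^{(s)}-\theta_h\|}{\Delta}.
\]
Our signal-to-noise ratio $\rho$ and the ratio $r_k$ of \cite{lz} are
\[
\rho=\frac{\Delta}{\sigma}\left(\log\frac e\alpha+\frac{kd}{\alpha n}\right)^{-1/2},\qquad
r_k=\frac{\Delta}{\sigma}\left(\frac1\alpha+\frac{kd}{\alpha n}\right)^{-1/2}.
\]
Since $\log(e/\alpha)\le1/\alpha$, we always have $\rho\ge r_k$.

\begin{thm}\label{thm:k}
Let $\rho\ge256$. Suppose that, with probability at least $1-\nu$,
\begin{equation}\label{eq:kinit}
G_0<\Big(\frac12-\frac{6}{\sqrt\rho}\Big)\frac1\lambda\qquad\text{or}\qquad\Lambda_0\le\frac12-\frac{4}{\sqrt\rho}.
\end{equation}
Then, with probability at least $1-\nu-e^{-\alpha n/k}$,
\begin{equation}\label{eq:kconst}
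G_{s+1}\le512/\rho^2\qquad\text{for all } s\ge1.
\end{equation}
With probability at least $1-\nu-e^{-\alpha n/k}-e^{-\Delta/\sigma}$,
\begin{equation}\label{eq:krate}
A_s\le\exp\left(-\Big(1-\frac{72}{\rho}\Big)\frac{\Delta^2}{8\sigma^2}\right)\qquad\text{for all } s\ge\log n.
\end{equation}
\end{thm}

Theorem 3.2 of \cite{lz} assumes $n\alpha^2\ge Ck\log n$, $r_k\ge C\sqrt k$, and (\ref{eq:kinit}) with $r_k$ in place of $\rho$. With $C=512$, these assumptions imply ours and give $e^{-\alpha n/k}<n^{-3}$. Its first conclusion,
\[
G_{s+1}\le\frac{C_1}{r_k^2}G_s+\frac{C_1}{r_k^2}+\sqrt{\frac{5k\log n}{\alpha^2n}}\qquad\text{for all } s\ge1,
\]
with probability above $1-\nu-n^{-3}$, follows from (\ref{eq:kconst}) with $C_1=512$. Its second conclusion is that $A_s\le\exp(-\Delta^2/(16\sigma^2))$ for all $s\ge4\log n$, with probability above $1-\nu-4/n-2e^{-\Delta/\sigma}$. This follows from (\ref{eq:krate}) because $72/\rho<1/2$. Finally, $\sqrt k=o(r_k)$ forces $\rho\to\infty$, and then (\ref{eq:krate}) is the sharp rate $\exp(-(1+o(1))\Delta^2/(8\sigma^2))$.

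\section{Discussion}\label{sec:diss}
\subsection{Initialization}
At the cost of one more iteration, the center condition in (\ref{eq:kinit}) can be relaxed to $\Lambda_0\le\frac12-20/\rho$. Indeed, in the units of Section \ref{sec:kproof} we have $\Delta=\rho/4$, and Lemma \ref{lm:step} with $\epsilon=5/\Delta$ gives $\Lambda_1\le\frac4{25}+\frac1{64}<\frac14\le\frac12-4/\sqrt\rho$.

\subsection{Separation}
Theorem \ref{thm:k} is a local result, like the theorem it implies. It shows that the iterations need only logarithmic separation in $k$ when the clusters are balanced and $n\ge k^2d$. It does not supply an initializer at that separation. The guarantee for spectral initialization in \cite{lz} still requires $r_k\ge C\sqrt k$.

\section{Proofs}\label{sec:proof}
\subsection{Preliminaries}
The algorithm and both theorems are unaffected by a common rescaling of the data, the centers and $\sigma$. We will choose units in which large sets have average noise at most one. Given $N>0$, call a sample \emph{$N$-regular} if $\Delta\ge64$, every true cluster has at least $kN$ points, and
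\begin{equation}\label{eq:reg}
\|\bar w_S\|^2\le\max\{1,\ N/|S|\}\qquad\text{for every nonempty } S.
\end{equation}
Let $\bar\theta_h=\bar y_{T_h^*}$ be the sample mean of the true cluster $h$. In an $N$-regular sample, $\|\bar\theta_h-\theta_h\|\le1$, and
\begin{equation}\label{eq:count}
\|\bar w_S\|>1\quad\Longrightarrow\quad|S|\le N/\|\bar w_S\|^2.
\end{equation}
Call a point $i\in T_g^*$ \emph{bad} if
\begin{equation}\label{eq:bad}
2\iprod{w_i}{\bar\theta_h-\bar\theta_g}\ge D_{gh}^2-6D_{gh}\qquad\text{for some } h\ne g.
\end{equation}
The set $B$ of bad points does not depend on the initializer or on the iteration.

In model (\ref{eq:modeltwo}), the \emph{reflected sample} consists of the $2n$ points $\pm y_i$. We regard it as a sample with two true clusters, $\{\theta^*+w_i\}_{i\in[n]}$ and $\{-\theta^*-w_i\}_{i\in[n]}$.

The following two estimates are proved in the appendix.

\begin{lemma}\label{lm:subset}
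Let $q\ge1$ and $t>0$. With probability at least $1-e^{-t}$, every nonempty $S\subseteq[n]$ satisfies
\[
|S|\,\|\bar w_S\|^2\le\tfrac83\sigma^2\big(d+|S|\log q+n\log(1+1/q)+t\big).
\]
\end{lemma}

\begin{lemma}\label{lm:bad}
Fix $N>0$. For each point $i$ of a sample from (\ref{eq:model}), or of a reflected sample,
\[
\Prob\{i\in B\text{ and the sample is $N$-regular}\}\le k\exp\left(-\frac{(\Delta-8)^2}{8\sigma^2}\right).
\]
\end{lemma}

\subsection{Two Key Lemmas}
Both lemmas are deterministic and apply to any $N$-regular sample. We track
\[
m_s=\max_{g\ne h}|S_{gh}^{(s)}|\qquad\text{and}\qquad\eta_s=\max_h\|\hat\theta_h^{(s)}-\bar\theta_h\|.
\]

\begin{lemma}\label{lm:step}
If $\Lambda_s\le\frac12-\epsilon$ and $\epsilon\Delta\ge2$, then no cluster $T_h^{(s+1)}$ is empty, and
\[
m_{s+1}\le\frac{N}{(\epsilon\Delta)^2},\qquad G_{s+1}\le\frac{2m_{s+1}}{N},\qquad \eta_{s+1}\le\frac4\epsilon\sqrt{\frac{m_{s+1}}{N}}.
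\]
\end{lemma}

\begin{lemma}\label{lm:contract}
If $\Lambda_0\le\frac12-2/\sqrt\Delta$, then $G_{s+1}\le32/\Delta^2$ for all $s\ge1$, and $A_s\le2k^2|B|/n$ for all $s\ge\log n$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lm:step}]
Let $g\ne h$ and suppose $S=S_{gh}^{(s+1)}$ is nonempty. Each of its points is at least as close to $\hat\theta_h^{(s)}$ as to $\hat\theta_g^{(s)}$. This is a linear inequality, so it also holds for $\bar y_S=\theta_g+\bar w_S$. By the triangle inequality,
\begin{equation}\label{eq:centroid}
\Delta-\|\bar w_S\|\le\|\bar y_S-\theta_h\|\le\|\bar y_S-\theta_g\|+2\Lambda_s\Delta\le\|\bar w_S\|+(1-2\epsilon)\Delta.
\end{equation}
Hence $\|\bar w_S\|\ge\epsilon\Delta\ge2$, and (\ref{eq:count}) gives $m_{s+1}\le N/(\epsilon\Delta)^2\le N/4$. Each cluster gains at most $km_{s+1}$ points and loses at most $km_{s+1}$ points relative to the truth. Thus $|T_h^{(s+1)}|\ge kN/2$ and $G_{s+1}\le2m_{s+1}/N$.

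By (\ref{eq:centroid}) and $\Delta\le\|\bar w_S\|/\epsilon$, the distance from $\bar y_S$ to either of $\bar\theta_g$ and $\bar\theta_h$ is at most
\[
\|\bar w_S\|+(1-2\epsilon)\Delta+1\le\|\bar w_S\|+(1-\epsilon)\Delta\le\|\bar w_S\|/\epsilon.
\]
Also $|S|\,\|\bar w_S\|\le\sqrt{Nm_{s+1}}$ by (\ref{eq:count}). Since $y_i-\bar\theta_h$ sums to zero over $T_h^*$,
\[
|T_h^{(s+1)}|\,\big(\hat\theta_h^{(s+1)}-\bar\theta_h\big)=\sum_{g\ne h}\Bigg(\sum_{i\in S_{gh}^{(s+1)}}(y_i-\bar\theta_h)-\sum_{i\in S_{hg}^{(s+1)}}(y_i-\bar\theta_h)\Bigg).
\]
There are fewer than $2k$ inner sums, and we have just shown that each has norm at most $\sqrt{Nm_{s+1}}/\epsilon$. Dividing by $|T_h^{(s+1)}|\ge kN/2$ gives the bound on $\eta_{s+1}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lm:contract}]
Take $\epsilon=2/\sqrt\Delta\le1/4$. If $\Lambda_{s-1}\le\frac12-\epsilon$, then Lemma \ref{lm:step} gives
\begin{equation}\label{eq:inv}
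\eta_s^2\le4\Delta m_s/N\le1,\qquad\text{and so}\qquad\Lambda_s\le2/\Delta\le\tfrac14\le\tfrac12-\epsilon.
\end{equation}
By induction, (\ref{eq:inv}) holds for all $s\ge1$. Applying Lemma \ref{lm:step} with $1/4$ in place of $\epsilon$ now gives the bound on $G_{s+1}$.

Let $s\ge1$ and $g\ne h$, and suppose $S=S_{gh}^{(s+1)}\setminus B$ is nonempty. Each $i\in S$ satisfies $\|y_i-\hat\theta_h^{(s)}\|^2\le\|y_i-\hat\theta_g^{(s)}\|^2$. Expanding the squares and using $\Lambda_s\Delta\le2$, we get
\[
2\iprod{w_i}{\hat\theta_h^{(s)}-\hat\theta_g^{(s)}}\ge\|\theta_g-\hat\theta_h^{(s)}\|^2-\|\theta_g-\hat\theta_g^{(s)}\|^2\ge(D_{gh}-2)^2-4=D_{gh}^2-4D_{gh}.
\]
Since $i$ is not bad, $2\iprod{w_i}{\bar\theta_h-\bar\theta_g}<D_{gh}^2-6D_{gh}$. Subtract, and average over $S$:
\[
\Delta\le D_{gh}<\big\langle\bar w_S,\ (\hat\theta_h^{(s)}-\bar\theta_h)-(\hat\theta_g^{(s)}-\bar\theta_g)\big\rangle\le2\eta_s\|\bar w_S\|.
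\]
As $\eta_s\le1$, this forces $\|\bar w_S\|>1$. Then (\ref{eq:count}) and (\ref{eq:inv}) give $|S|\le4N\eta_s^2/\Delta^2\le16m_s/\Delta\le m_s/4$. Therefore
\[
m_{s+1}\le|B|+m_s/4\qquad\text{for all } s\ge1.
\]
We have $m_1\le N/(4\Delta)\le n/256$, so $m_s\le\frac43|B|+\frac1{64}$ for $s\ge\log n$. Because $m_s$ and $|B|$ are integers, $m_s\le2|B|$. Finally, $nA_s\le k^2m_s$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:k}}\label{sec:kproof}
Let $N=\alpha n/k$. Rescale so that $\Delta=\rho/4\ge64$, which means $16\sigma^2(\log(e/\alpha)+d/N)=1$. Apply Lemma \ref{lm:subset} with $t=N$ and $q=n/N$. Here $q=k/\alpha\le\alpha^{-2}$ and $n\log(1+1/q)\le N$. So with probability at least $1-e^{-N}$, every nonempty $S$ satisfies
\[
\|\bar w_S\|^2\le\frac83\sigma^2\left(\frac{d+2N}{|S|}+2\log\frac1\alpha\right)\le\frac83\sigma^2\left(\frac dN+2\log\frac e\alpha\right)\max\Big\{1,\frac{N}{|S|}\Big\},
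\]
and the sample is $N$-regular. Let $\mathcal{E}$ be the event that the sample is $N$-regular and (\ref{eq:kinit}) holds. Then $\Prob\{\mathcal{E}^c\}\le\nu+e^{-N}$.

On $\mathcal{E}$, the first condition in (\ref{eq:kinit}) implies the second. Indeed, $G_0<1/2$ gives $|T_h^{(0)}|\ge kN/2\ge N$, so the average noise over $T_h^{(0)}$ has norm at most one. The average of $\theta_{z_i}$ over $T_h^{(0)}$ is within $G_0\lambda\Delta$ of $\theta_h$. Hence $\Lambda_0\le\lambda G_0+4/\rho\le\frac12-4/\sqrt\rho$.

Since $4/\sqrt\rho=2/\sqrt\Delta$, Lemma \ref{lm:contract} applies on $\mathcal{E}$ and proves (\ref{eq:kconst}). Together with Lemma \ref{lm:bad}, it also gives
\begin{equation}\label{eq:mean}
\E\Big[\mathbb{I}\{\mathcal{E}\}\sup_{s\ge\log n}A_s\Big]\le2k^3\exp\left(-\frac{(\Delta-8)^2}{8\sigma^2}\right)\le\exp\left(-\Big(1-\frac{16}{\Delta}\Big)\frac{\Delta^2}{8\sigma^2}\right).
\end{equation}
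The last step is the inequality $2k^3\le e^{8/\sigma^2}$, which holds because $\sigma^{-2}\ge16\log(ek)$. By Markov's inequality, the variable inside the expectation exceeds $e^{\Delta/\sigma}$ times the right side with probability at most $e^{-\Delta/\sigma}$. Now $16/\Delta=64/\rho$, and $\Delta/\sigma\le(8/\rho)\,\Delta^2/(8\sigma^2)$ because $\rho\le\Delta/\sigma$. This proves (\ref{eq:krate}). \qed

\subsection{Proof of Theorem \ref{thm:two}}
Rescale so that $\|\theta^*\|=r/4$, which means $16\sigma^2(1+9d/n)=1$. Apply Lemma \ref{lm:subset} with $q=1$ and $t=n/60$, and note that $\frac83(\log2+\frac1{60})<1.9$. With probability at least $1-e^{-n/60}$,
\begin{equation}\label{eq:twosubset}
|S|\,\|\bar w_S\|^2\le1.9\,\sigma^2(n+9d)\le0.12\,n\qquad\text{for all nonempty } S\subseteq[n].
\end{equation}
We work on the event $\mathcal{E}$ that (\ref{eq:twoinit}) and (\ref{eq:twosubset}) hold. For any $S,S'\subseteq[n]$,
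\begin{equation}\label{eq:signed}
\|W_S-W_{S'}\|\le\sqrt{0.12\,n}\,\big(\sqrt{|S|}+\sqrt{|S'|}\big)\le\tfrac12\sqrt{n(|S|+|S'|)}.
\end{equation}
Taking $S$ and $S'$ to be the correctly and the wrongly labeled points gives
\begin{equation}\label{eq:twocenter}
\|\hat\theta^{(s)}-(1-2A_s)\theta^*\|\le1/2
\end{equation}
whenever $\hat\theta^{(s)}$ is computed from labels.

\paragraph{Proof of (\ref{eq:twoconst})} Suppose the angle $\phi_s$ between $\hat\theta^{(s)}$ and $\theta^*$ is acute, and let $S$ be the set of points mislabeled at step $s+1$. Each $i\in S$ satisfies $\iprod{\theta^*+w_i}{\hat\theta^{(s)}}\le0$. If $S$ is nonempty, averaging gives $\|\bar w_S\|\ge\|\theta^*\|\cos\phi_s$. So by (\ref{eq:twosubset}),
\[
A_{s+1}\le\frac{1.92}{r^2\cos^2\phi_s}.
\]
If $A_s\le\frac12-\frac5r$, then $(1-2A_s)\|\theta^*\|\ge5/2$. By (\ref{eq:twocenter}), $\phi_s$ is acute with $\sin\phi_s\le1/5$, and so $A_{s+1}\le2/r^2$.

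If $A_0>\frac12-\frac5r$, then the second condition in (\ref{eq:twoinit}) holds. Thus $\phi_0$ is acute and $\cos^2\phi_0\ge1-\sin\phi_0\ge4/r$, which gives $A_1\le1/(2r)\le A_0^2$.

In either case, (\ref{eq:twoconst}) holds at $s=0$ and $A_1\le1/(2r)$. By induction, $A_{s+1}\le2/r^2$ for all $s\ge1$.

\paragraph{Proof of (\ref{eq:tworate})} In the reflected sample, give $y_i$ the label $\hat z_i^{(s)}$ and $-y_i$ the opposite label. For $s\ge1$, the two estimated clusters have means $\pm\hat\theta^{(s)}$. We therefore have an ordinary run of Lloyd's algorithm on $2n$ points, with $k=2$, $\Delta=r/2\ge64$ and the same rates $A_s$.

A subset of the reflected sample has noise sum $W_S-W_{S'}$ and size $|S|+|S'|$ for some $S,S'\subseteq[n]$. By (\ref{eq:signed}), this sample is $(n/4)$-regular. By (\ref{eq:twocenter}), $\Lambda_1\Delta\le2A_1\|\theta^*\|+\frac12\le\frac34$. Hence Lemma \ref{lm:contract} applies from iteration $1$. With Lemma \ref{lm:bad} and $\sigma^{-2}\ge16$, it gives (\ref{eq:mean}) with the supremum taken over $s\ge1+\log(2n)$. Since $n\ge3$, this range contains all $s\ge3\log n$. Finally, $16/\Delta=32/r$ and $\Delta=2\|\theta^*\|$, so Markov's inequality yields (\ref{eq:tworate}). \qed

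\appendix
\section{Proofs of Technical Lemmas}

\begin{proof}[Proof of Lemma \ref{lm:subset}]
The vector $X_S=W_S/(\sigma\sqrt{|S|})$ satisfies (\ref{eq:subg}) with parameter one. Let $\gamma\sim\mathcal{N}(0,I_d)$ be independent of the data. Integrating the middle term below over $\gamma$ first, or over $X_S$ first, gives
\[
\E e^{\frac38\|X_S\|^2}=\E e^{\frac{\sqrt3}{2}\iprod{\gamma}{X_S}}\le\E e^{\frac38\|\gamma\|^2}.
\]
The right side equals $2^d$. So the sum $\sum_{S\ne\emptyset}q^{-|S|}e^{\frac38\|X_S\|^2}$ has expectation at most $e^d(1+1/q)^n$. With probability at least $1-e^{-t}$, this sum, and hence each of its terms, is at most $e^{d+t}(1+1/q)^n$. Taking logarithms gives the claim.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lm:bad}]
Fix $i\in T_g^*$ with noise $w_i$, fix $h\ne g$, and write $D=D_{gh}$. Let $u$ be the vector $\bar\theta_h-\bar\theta_g$ recomputed with the noise of point $i$ set to zero. In a reflected sample, we also set the noise of its mirror image to zero. Then $u$ is independent of $w_i$, and
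\[
\bar\theta_h-\bar\theta_g=u-cw_i,
\]
where $c=1/|T_g^*|$ in model (\ref{eq:model}) and $c=2/|T_g^*|$ in a reflected sample. Since $c>0$, we have $\iprod{w_i}{\bar\theta_h-\bar\theta_g}\le\iprod{w_i}{u}$.

The vector $u-(\theta_h-\theta_g)$ is a difference of two vectors of the form $W_S/|T_a^*|$ with $S\subseteq T_a^*$. In an $N$-regular sample, (\ref{eq:reg}) gives $\|W_S\|\le\max\{|S|,N\}\le|T_a^*|$, so $\|u\|\le D+2$. Thus regularity and the inequality in (\ref{eq:bad}) together imply $D\ge64$,
\[
\|u\|\le D+2\qquad\text{and}\qquad2\iprod{w_i}{u}\ge D^2-6D\ge(D-8)(D+2).
\]
Conditionally on $u$, Chernoff's bound and (\ref{eq:subg}) show that this event has probability at most $\exp(-(D-8)^2/(8\sigma^2))$. Use $D\ge\Delta$ and sum over $h$.
\end{proof}

\begin{thebibliography}{10}

\bibitem{as} P.~Awasthi and O.~Sheffet. Improved spectral-norm bounds for clustering. In \emph{APPROX-RANDOM}, 2012. arXiv:1206.3204.

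\bibitem{gz} C.~Gao and A.~Y. Zhang. Iterative algorithm for discrete structure recovery. \emph{Annals of Statistics}, 50(2), 2022. arXiv:1911.01018.

\bibitem{hkz} D.~Hsu, S.~M. Kakade, and T.~Zhang. A tail inequality for quadratic forms of subgaussian random vectors. \emph{Electronic Communications in Probability}, 17, 2012.

\bibitem{kk} A.~Kumar and R.~Kannan. Clustering with spectral norm and the $k$-means algorithm. In \emph{FOCS}, 2010. arXiv:1004.1823.

\bibitem{kc} J.~Kwon and C.~Caramanis. The EM algorithm gives sample-optimality for learning mixtures of well-separated Gaussians. In \emph{COLT}, 2020. arXiv:2002.00329.

\bibitem{lloyd} S.~Lloyd. Least squares quantization in PCM. \emph{IEEE Transactions on Information Theory}, 28(2):129--137, 1982.

\bibitem{lz} Y.~Lu and H.~H. Zhou. Statistical and computational guarantees of Lloyd's algorithm and its variants. arXiv:1612.02099, 2016.

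\bibitem{nd} M.~Ndaoud. Sharp optimal recovery in the two component Gaussian mixture model. \emph{Annals of Statistics}, 50(4), 2022. arXiv:1812.08078.

\bibitem{sn} N.~Segol and B.~Nadler. Improved convergence guarantees for learning Gaussian mixture models by EM and gradient EM. \emph{Electronic Journal of Statistics}, 15, 2021. arXiv:2101.00575.

\bibitem{shen} H.~Shen, D.~Patel, S.~Bhamidi, V.~Pipiras, and Y.~Liu. Consistency of Lloyd's algorithm under perturbations. arXiv:2309.00578.

\end{thebibliography}

\end{document}
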